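\documentclass[reprint,aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newtheorem{result}{Result}

\begin{document}

\title{Domain wall pinning induced by AC fields: critical size and final shape of a magnetic bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnetic bubbles in ultrathin films shrink and deform under field pulses of zero mean. Some collapse, while others outlast the experiment. The available analytical theory treats the film as homogeneous and allows only collapse. Here we determine the long-time outcome of the nonlinear creep equation in a film with weak localized defects. These defects change only the speed of the wall, and cannot hold a domain at zero field or at any opposing DC field. We prove that the AC drive turns each of them into a pinning center, and obtain its strength explicitly as a holding angle $\theta$. For well-separated defects, the bubble either disappears or settles on the largest convex polygon of defects whose exterior angles stay below $\theta$, up to controlled errors. Its sides relax exponentially with the number of cycles. For randomly placed defects of density $\rho$, in the dilute and weak limit, a bubble of radius below $1.18\,(\rho\theta^3)^{-1/2}$ collapses, whereas one above $2.31\,(\rho\theta^3)^{-1/2}$ keeps almost all its area forever. At any fixed density, the collapse probability is exponentially small in the initial area.
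\end{abstract}

\maketitle

\section{Introduction}

Devices that store information in magnetic domains require domain walls (DWs) to be moved many times without loss of the stored pattern~\cite{Parkin}. In ultrathin films with perpendicular anisotropy, a weak field $H$ moves a DW by thermally activated creep, with $\ln v\sim-H^{-\mu}$ and $\mu=1/4$~\cite{Lemerle,Chauve}. If this law is applied to a flat wall in an alternating field, the wall returns to its starting position after each cycle~\cite{Nattermann}.

Domenichini \textit{et al.}~\cite{D2019} found that closed domains behave differently. Under square pulses of zero mean, circular bubbles lose area and become distorted over 30--40 cycles, and then evolve much more slowly. Bubbles in Pt/Co/Pt eventually collapsed. In a Co/Ni multilayer, fragments persisted throughout runs of up to 12000 cycles. The authors proposed an enhanced action of pinning centers as one possible cause, and left the mechanism and the final state open.

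The initial area loss has since been traced to curvature~\cite{D2021,Caballero}. The analytical theory of Ref.~\cite{D2021}, recently extended in Ref.~\cite{D2025}, replaces the position-dependent creep law by its spatial average. In Ref.~\cite{D2021} it accounts for the first few cycles, after which the measured collapse slows down. The effect of heterogeneity has been studied through scalar-field simulations~\cite{D2021,Caballero}, a qualitative correlated-noise argument~\cite{D2021}, and measurements of the large-scale deformation~\cite{D2024}. To our knowledge, it has not been established whether heterogeneity can stop the collapse, or for which bubbles.

In this work we answer these questions for the heterogeneous creep equation with weak localized defects. The drive itself generates a pinning force at defects that exert none at rest. This happens even when the local velocity is exactly odd in the field. From this force we derive the final shape, the late transient and a critical radius.

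We borrow several ideas. Effective traps produced by oscillating forces go back to Kapitza~\cite{LL}, and DW ratchets made of asymmetric holes are well known~\cite{ratchet}. For a steadily driven line among static obstacles, the scaling $\rho^{1/2}\theta^{3/2}$ of the critical curvature is due to Friedel~\cite{Friedel}, and chains of obstacles with bounded turning angles were analyzed by Hanson and Morris~\cite{HM}. Rigorous proofs of static pinning join local barriers at the obstacles~\cite{DDS,CDO}. Our model has no static obstacles, so the barriers must oscillate with the field.

Section~\ref{sec:methods} defines the model and the comparison method. Section~\ref{sec:DC} treats constant fields, and Sec.~\ref{sec:AC} contains the AC results with their proofs. Their scope and relation to experiment are discussed in Sec.~\ref{sec:disc}.

\section{Methods}\label{sec:methods}

\subsection{Equation of motion}

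Let $\hat{\bm n}$ be the outward normal of the domain and $\kappa$ the curvature, positive for a disk. The normal velocity is
\begin{equation}\label{law}
v=V(h,q),\qquad h=H(t)-C\kappa ,
\end{equation}
where $C=\sigma/2M_s$ is fixed by the wall energy and the magnetization. The function $V$ is continuous, odd and strictly increasing in $h$, and smooth for $h\ne0$. The main example is the creep law
\begin{equation}\label{creep}
V=v_0\,\mathrm{sgn}(h)\exp\left[-e^{q}(H_0/|h|)^{\mu}\right],
\end{equation}
in which $q$ sets the local activation energy. Identical defects of strength $\epsilon>0$ are centered at points $\bm r_j$:
\begin{equation}
q=\epsilon\sum_j g(\bm r-\bm r_j,\hat{\bm m}).
\end{equation}
Here $\hat{\bm m}=\mathrm{sgn}(h)\hat{\bm n}$ is the direction of motion. The profile $g$ is smooth, may have either sign, and vanishes for $|\bm r|\ge a$. It is invariant under joint rotations and reflections of its arguments. We write $g_\pm(x,y)$ for its values at $\hat{\bm m}=\pm\hat{\bm y}$. Both are even in $x$, and $g_-(x,y)=g_+(x,-y)$.

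We consider two kinds of defect, labeled by the order $n$ in $\epsilon$ at which they will turn out to pin. A \emph{directional} defect ($n=1$) is entered and left at different speeds, in the sense that
\begin{equation}
j(y)=\int(g_+-g_-)\,dx
\end{equation}
is not identically zero. A \emph{reciprocal} defect ($n=2$) has any nonzero profile independent of $\hat{\bm m}$. The reciprocal case is an instance of the heterogeneous law written down, and then averaged, in Ref.~\cite{D2021}.

\subsection{DC and AC protocols}

The initial domain is a disk of radius $R$. In the DC protocol the field is constant. In the AC protocol $H(t)=s(t)H$ has period $2\tau$, with $s=1$ for $0<t<\tau$ and $s=-1$ for $\tau<t<2\tau$. Evaluating $V$ and its derivatives at $(H,0)$, we define
\begin{gather}
c=V,\quad \Delta=c\tau,\quad D=CV_h,\quad \ell=D/c,\nonumber\\
\gamma=\frac{V_q}{V},\qquad \chi=1-\frac{VV_{hq}}{V_hV_q}.
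\end{gather}
We assume $D>0$, $\gamma\neq0$ and, for reciprocal defects, $\chi\neq0$. The creep law meets all three conditions: with $\Lambda=(H_0/H)^\mu$, it gives $\ell=\mu\Lambda C/H$, $\gamma=-\Lambda$ and $\chi=1/\Lambda$.

Away from defects, a flat wall oscillates about its mean position as $z(t)$, where $\dot z=sc$ and $z(0)=-\Delta/2$. We call $\Delta$ the stroke.

\subsection{Barriers and polygons}

A smooth moving curve is an \emph{inner barrier} if its outward velocity is strictly smaller than the value that Eq.~\eqref{law} assigns to it. It is an \emph{outer barrier} if its velocity is strictly larger. For a graph $y=U(x,t)$ with the domain below, these conditions read $\mathcal R<0$ and $\mathcal R>0$, where
\begin{equation}\label{res}
\mathcal R=U_t-\sqrt{1+U_x^2}\;V\!\left(H(t)+\frac{CU_{xx}}{(1+U_x^2)^{3/2}},q\right).
\end{equation}

An inner barrier that starts inside the domain stays inside. Indeed, at a first contact the normals coincide and the barrier is at least as curved as the wall. The wall then moves outward strictly faster, so the two must already have crossed, a contradiction. Likewise, the domain stays inside an outer barrier. The inequality is needed only where a first contact is possible. An inner barrier may also have reentrant corners where two inner barriers cross, since the argument applies to either branch.

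This is a no-passing rule~\cite{Middleton}. It is also the property that defines generalized solutions when walls split or merge~\cite{BS}. We use nothing else about the evolution, so overhangs and changes of topology are allowed throughout.

To describe the final state, call a convex polygon an \emph{$\alpha$-polygon} if its vertices belong to a given finite set and its exterior angles are all at most $\alpha<\pi/2$. The convex hull of two $\alpha$-polygons is another one, because enlarging a polygon can only decrease the exterior angle at a surviving vertex. Hence there is a largest one, $\mathcal P_\alpha$, unless none exists, in which case we set $\mathcal P_\alpha=\emptyset$. It is found by repeatedly deleting the vertices of the convex hull whose exterior angle exceeds $\alpha$.

\section{DC dynamics characterization}\label{sec:DC}

The defects cannot hold a domain at any constant field $H\le0$. Enclose the domain in a circle of radius $r_0$. On any smaller concentric circle, Eq.~\eqref{law} prescribes an inward speed of at least $\min_q V(|H|+C/r_0,q)$. The minimum runs over the bounded range of $q$ in the disk and is positive. A circle that contracts at half this speed is an outer barrier, so the domain vanishes in finite time.

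This holds for any defect strength. Any permanent pinning found below is therefore created by the AC drive.

\section{AC driven evolution}\label{sec:AC}

\subsection{Holding angle of a defect}

Consider a defect at the origin and a wall oscillating about the height $Y$. We will show that the defect sustains a corner of exterior angle $\epsilon^n\vartheta_n(Y)$, to leading order, where
\begin{equation}\label{th1}
\vartheta_1(Y)=\frac{\gamma}{2\ell\Delta}\int_{Y-\Delta/2}^{Y+\Delta/2}j(y)\,dy
\end{equation}
and
\begin{multline}\label{th2}
\vartheta_2(Y)=\frac{\chi\gamma^2}{2\Delta}\int\frac{dk}{2\pi}\,k^2\iint_{-\Delta/2}^{\Delta/2}dz\,dz'\\
\times\hat g(k,Y+z)\,\hat g(k,Y+z')\,\frac{\sinh\nu(z+z')}{\sinh\nu\Delta}.
\end{multline}
Here $\nu=\ell k^2$, and $\hat g$ is the Fourier transform of $g$ in $x$, which is real. Corners will be rounded with the function
\begin{equation}
\psi(x)=\lambda^{-1}\ln\cosh\lambda x,\qquad \lambda=\tfrac12(\ell\Delta)^{-1/2}.
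\end{equation}
Note that $\psi''>0$ and $\int\psi''dx=2$.

\begin{result}\label{r1}
For both kinds of defect, the holding angle
\begin{equation}
\theta=\epsilon^n\max_Y\vartheta_n(Y)
\end{equation}
is strictly positive. There are constants $\epsilon_0$, $b_0$ and $K$ such that, for $\epsilon<\epsilon_0$, $0\le\alpha\le2\theta$ and every $Y$, there is a $2\tau$-periodic curve $U(x,t)$, depending smoothly on $Y$, with
\begin{gather}
\bigl|U-Y+|x|\tan(\alpha/2)\bigr|\le b_0,\label{wedge}\\
\mathcal R=\tfrac12D\left[\alpha-\epsilon^n\vartheta_n(Y)+E(x,t)\right]\psi''(x),\label{kinkres}
\end{gather}
and $|E|<K\epsilon^{n+1}$ everywhere.
\end{result}

We call $U$ a kink. The proof has four steps.

\textit{(i) Linear problem.} Let $\mathcal E$ be the class of $2\tau$-periodic functions that are even in $x$, smooth on each closed half period, and $O(\psi'')$ together with each of their derivatives. Define $\langle F\rangle=(2\tau)^{-1}\int_0^{2\tau}dt\int dx\,F$. For $F\in\mathcal E$, the equation
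\begin{equation}\label{lin}
w_t=Dw_{xx}+F-\tfrac12\langle F\rangle\psi''
\end{equation}
has a solution $w\in\mathcal E$ that is continuous in time.

To see this, expand in harmonics $e^{i\pi lt/\tau}$. For $l=0$ the source is even and has zero integral. Integrating it twice from $-\infty$ therefore gives a function that is $O(\psi'')$ at both ends. For $l\ne0$, convolve the harmonic $F_l$ with $e^{-k_l|x|}/(2Dk_l)$, where $k_l^2=i\pi l/(\ell\Delta)$ and $\mathrm{Re}\,k_l>2\lambda$. The modulus of this kernel, integrated against $e^{2\lambda|x|}$, is $O(1/|l|)$. Since $F_l=O(\psi''/|l|)$, the series for $w$ converges absolutely with bound $O(\psi'')$. The same holds for its $x$ derivatives, and Eq.~\eqref{lin} then controls the time derivatives.

\textit{(ii) Construction.} Put $G(x,t)=g_{s(t)}(x,Y+z(t))$, and let $w\equiv w_1$ solve Eq.~\eqref{lin} with source
\begin{equation}
F_1=sc\gamma G .
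\end{equation}
Changing variables from $t$ to $y=Y+z$ gives $\langle F_1\rangle=D\vartheta_1$. This vanishes for reciprocal defects. In that case we also let $w_2$ solve Eq.~\eqref{lin} with source
\begin{multline}\label{F2}
F_2=\tfrac12s\left[c\,w_x^2+C^2V_{hh}w_{xx}^2+V_{qq}G^2\right]\\
+\gamma G_tw+(1-\chi)\gamma D\,Gw_{xx}.
\end{multline}
These functions are smooth in $Y$ and vanish for $|Y|\ge a+\Delta/2$, so all bounds are uniform in $Y$. With $p=\tan(\alpha/2)=O(\epsilon^n)$, set
\begin{equation}\label{U}
U=Y+z(t)\sqrt{1+p^2}-p\,\psi(x)+\sum_{i=1}^n\epsilon^iw_i .
\end{equation}
Equation~\eqref{wedge} follows at once.

The last term of Eq.~\eqref{res} is a smooth function of $(U_x^2,U_{xx},q)$ near $(p^2,0,0)$, where it equals $sc\sqrt{1+p^2}$. Because $1-\psi'^2=\psi''/\lambda$ and $g$ has compact support, all three increments carry a factor $\psi''$. For $n=1$,
\begin{gather*}
U_x^2-p^2=O(\epsilon^2\psi''),\qquad U_{xx}=O(\epsilon\psi''),\\
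q=\epsilon G+O(\epsilon^2\psi'').
\end{gather*}
For $n=2$,
\begin{align*}
U_x^2-p^2&=\epsilon^2w_x^2+O(\epsilon^3\psi''),\\
U_{xx}&=\epsilon w_{xx}+O(\epsilon^2\psi''),\\
q&=\epsilon G+\epsilon^2(s/c)G_tw+O(\epsilon^3\psi'').
\end{align*}
Using the oddness of $V$, Taylor's theorem gives for that term
\[
sc\sqrt{1+p^2}+DU_{xx}+\sum_{i=1}^n\epsilon^iF_i+O(\epsilon^{n+1}\psi'').
\]
Subtracting it from $U_t$ and using Eq.~\eqref{lin}, we obtain Eq.~\eqref{kinkres} with $\vartheta_n=\langle F_n\rangle/D$.

\textit{(iii) Evaluation of $\langle F_2\rangle$.} For a reciprocal defect $G(x,2\tau-t)=G(x,t)$, so $\langle sG^2\rangle=0$. On $0\le t\le\tau$ define
\[
w^{\pm}=\tfrac12\left[w(x,t)\pm w(x,2\tau-t)\right].
\]
These obey
\begin{equation}\label{pm}
w^+_t=Dw^-_{xx}+c\gamma G,\qquad w^-_t=Dw^+_{xx},
\end{equation}
and $w^-$ vanishes at $t=0$ and $t=\tau$. Therefore
\begin{align*}
\langle sw_x^2\rangle&=\frac2\tau\int_0^\tau\!dt\int dx\,w^+_xw^-_x\\
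&=-\frac1{D\tau}\left[\int (w^-)^2dx\right]_0^\tau=0 .
\end{align*}
The same argument applied to $w_x$ gives $\langle sw_{xx}^2\rangle=0$. The first line of Eq.~\eqref{F2} thus averages to zero.

Integration by parts in time gives $\langle G_tw\rangle=-\langle Gw_t\rangle=-D\langle Gw_{xx}\rangle$. Hence $\vartheta_2=-\chi\gamma\langle Gw_{xx}\rangle$. Substituting $c\gamma G=s(w_t-Dw_{xx})$, we find
\begin{equation}\label{length}
\vartheta_2=\chi\,\frac{\mathcal L(\tau)-\mathcal L(0)}{\Delta},\qquad \mathcal L=\frac12\int w_x^2\,dx .
\end{equation}
The force is thus set by the difference between the excess lengths of the wall at its two turning points.

In Fourier space, Eqs.~\eqref{pm} imply, for $\xi=Dk^2(t-t_0)$ and any $t_0$,
\[
\partial_t\left[\hat w^+\sinh\xi+\hat w^-\cosh\xi\right]=c\gamma\,\hat G\sinh\xi .
\]
Integrating over $[0,\tau]$ with $t_0=0$ or $t_0=\tau$ gives
\begin{equation}
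\hat w=\gamma\int_{-\Delta/2}^{\Delta/2}dz\,\hat g(k,Y+z)\,\frac{\sinh\nu(z\pm\Delta/2)}{\sinh\nu\Delta},
\end{equation}
with the upper sign at $t=\tau$ and the lower sign at $t=0$. Inserting this in Eq.~\eqref{length} yields Eq.~\eqref{th2}.

\textit{(iv) Positivity.} By the symmetry of $g$, both $\vartheta_n$ are odd in $Y$. It suffices to show that they are not identically zero. If $\vartheta_1\equiv0$, then $j$ is $\Delta$-periodic and compactly supported, hence zero, contrary to assumption.

For $\vartheta_2$ we compute the first moment, using the variables $y=Y+z$, $y'=Y+z'$ and $\zeta=(z+z')/2$. Then $Y=(y+y')/2-\zeta$, and the range of integration is $2|\zeta|\le\Delta-|y-y'|$. The contribution of $(y+y')/2$ is odd in $\zeta$ and drops out, leaving
\begin{multline}\label{moment}
\int Y\vartheta_2\,dY=-\frac{\chi\gamma^2}{\Delta}\int\frac{dk}{2\pi}\frac{k^2}{\sinh\nu\Delta}\\
\times\iint dy\,dy'\,\hat g(k,y)\,\hat g(k,y')\,\Phi(y-y'),
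\end{multline}
where
\[
\Phi(r)=\int_0^{(\Delta-|r|)_+/2}\zeta\sinh(2\nu\zeta)\,d\zeta .
\]
We have $\Phi''>0$ on $(0,\Delta)$ and $\Phi(\Delta)=\Phi'(\Delta)=0$. As in P\'olya's criterion, $\Phi$ is then a positive mixture of triangular kernels, $\Phi(r)=\int_0^\Delta\Phi''(u)(u-|r|)_+\,du$. Each of them contributes
\[
\int dy\left(\int_y^{y+u}\hat g(k,y')\,dy'\right)^2,
\]
which is positive unless $\hat g(k,\cdot)\equiv0$. The moment is therefore nonzero, and Result~\ref{r1} is proved.

For the creep law $\chi>0$, so the moment is negative. In this averaged sense a reciprocal defect attracts the oscillating wall, whether it is faster or slower than its surroundings. The second-order force vanishes for a separable law $V=f(q)V_0(h)$, for which $\chi=0$.

\subsection{Final shape of the domain}

From now on, $\epsilon$ is small enough that
\begin{equation}
\theta_\pm=\theta\pm2K\epsilon^{n+1}=\theta\,[1+O(\epsilon)]
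\end{equation}
satisfy $0<\theta_-<\theta_+<2\theta<\pi/4$. Let $Y_*$ maximize $\vartheta_n$. By Eq.~\eqref{kinkres}, a kink with $Y=Y_*$ and $\alpha\le\theta_-+K\epsilon^{n+1}$ is an inner barrier. A kink with $\alpha=\theta_+$ is an outer barrier for every $Y$.

Fix a locally finite point set $\mathcal S$, with no point on the unit circle and no three points on a line. Place the defects at $R\mathcal S$, so that large $R$ means well-separated defects. The polygons $\mathcal P_\alpha$ are built from the points of $\mathcal S$ in the unit disk.

\begin{result}\label{r2}
There is a length $b$, independent of $R$, such that the following holds for all large $R$.

(a) At all times, the domain contains every point of $R\mathcal P_{\theta_-}$ that is farther than $b$ from the boundary of that polygon.

(b) After finitely many cycles, the domain stays within distance $b$ of $R\mathcal P_{\theta_+}$. If $\mathcal P_{\theta_+}$ is empty, the domain disappears.
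\end{result}

\textit{Proof of (a).} At each vertex of $R\mathcal P_{\theta_-}$, of exterior angle $\alpha_j$, take the $y$ axis along the outward bisector. Place there the kink with $Y=Y_*$ and $\alpha=\alpha_j+2\beta$. We fix $\beta$ by $L_{\min}\tan\beta=15b_1$, where $L_{\min}$ is the length of the shortest edge and $b_1=b_0+|Y_*|$. Since $\beta=O(1/R)$, every kink is an inner barrier for large $R$.

By Eq.~\eqref{wedge}, at distance $d$ along an edge, the arm issuing from its end lies at depth $d\tan\beta$ inside the polygon, with an error of at most $2b_1$. At one third of the edge from either end, the arm from the nearer vertex is therefore strictly the outer of the two. Keep the nearer arm on each end third, and the outer of the two arms on the middle third.

This defines a closed, time-periodic curve whose only corners are reentrant. Its distance from the boundary of the polygon is bounded independently of $R$. For large $R$ it lies in the initial disk and meets only the defects at the vertices, each with the kink built for it. It is thus an inner barrier for all time, and the region it encloses remains in the domain. We call it a \emph{cage}.

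\textit{Proof of (b).} Consider a circle of radius $r(t)+z(t)$. Outside the defects, Eq.~\eqref{law} assigns to it the velocity $V(sH-C/(r+z),0)<sc$. The margin is bounded below when $r$ lies in a compact subset of $(\Delta/2,\infty)$. The circle is therefore an outer barrier there if $r$ is constant or decreases slowly enough.

First take $r=R+\Delta$, centered on the initial disk. For large $R$ this circle meets no defect, so the domain stays bounded and never reaches the defects outside the disk. Among those inside, call a defect \emph{active} if the domain meets its support at arbitrarily late times. After some finite time the domain meets only active defects. Let $P$ be the convex hull of their centers.

For any point $O$, let $r_O$ be the largest distance from $O$ to $P$. Start a large circle about $O$ and slowly reduce $r$ to $r_O+a+\Delta$. The circle misses the active defects and the domain misses the others, so no contact is possible. The domain thus ends up, and remains, within $r_O+a+3\Delta/2$ of $O$.

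Any point at distance at least $b_2=a+2\Delta$ from $P$ is excluded in this way by a sufficiently distant $O$. By compactness, finitely many centers suffice, so the domain eventually stays within $b_2$ of $P$. If there is no active defect, we can reduce $r$ to $\Delta$ about two distant centers, and the domain vanishes.

It remains to show that a nonempty $P$ is a $\theta_+$-polygon. Suppose that some vertex has exterior angle larger than $\theta_+$, which includes the cases where $P$ is a point or a segment. In coordinates centered at that vertex, the domain eventually lies in
\[
y\le2b_2-|x|\tan(\alpha'/2)
\]
for some $\alpha'\in(\theta_+,\pi/2]$. The kink with $\alpha=\theta_+$ and $Y=2b_2+2b_0$ lies strictly above this region. Lower it slowly to $Y=-2(a+b_0)$ and leave it there. By Eq.~\eqref{wedge}, a contact requires
\[
|x|\left[\tan\frac{\alpha'}2-\tan\frac{\theta_+}2\right]\le2b_2+2a+3b_0 .
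\]
Only finitely many angles occur among the points of $\mathcal S$ in the unit disk. Contacts are therefore confined to a region of size independent of $R$, which contains no other defect when $R$ is large. In this region $\mathcal R$ has a positive minimum over $t$ and over the range of $Y$ used. The kink remains an outer barrier if $|\dot Y|$ is small enough.

In its final position, the kink passes below the whole defect at all times. That defect is then not active, a contradiction. Hence $P\subseteq R\mathcal P_{\theta_+}$, which completes the proof.

\subsection{Transient}

Consider an edge of length $L$ that is common to $R\mathcal P_{\theta_-}$ and $R\mathcal P_{\theta_+}$. Put it at $y=0$, $|x|\le L/2$, with the polygons below. Let $y_N$ be the greatest height of the domain after $N$ cycles, and define
\begin{equation}\label{NL}
N_L=\frac{L^2}{2\pi^2\ell\Delta}.
\end{equation}

\begin{result}\label{r3}
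For every $\delta\in(0,1)$ there are positive constants $\eta$, $K'$ and $b'$ such that, for all large $R$,
\begin{align}
y_N&\ge\eta R\,e^{-(1+\delta)N/N_L}-b',\\
y_N&\le K'\eta R\,e^{-(1-\delta)(N-N_0)/N_L}+b'.
\end{align}
The first bound holds for all $N$. The second holds for $N\ge N_0$, where $N_0$ is the cycle from which the domain stays within $\eta R$ of $R\mathcal P_{\theta_+}$.
\end{result}

To prove this, take the graph $y=y_0+f$, with $f=Ae^{-\Gamma t}\cos kx$, and displace it by $z(t)$ along its normal. The displaced curve has normal velocity $sc-\Gamma f/\sqrt{1+f_x^2}$. Its curvature is $\kappa_0/(1+z\kappa_0)$, where $\kappa_0=k^2f/(1+f_x^2)^{3/2}$. For $k=O(1/R)$ and $A=O(\eta R)$, and outside the defects, its velocity exceeds that of Eq.~\eqref{law} by
\[
Dk^2f\left[1-\frac{\Gamma}{Dk^2}+O(\eta^2)+O(1/R)\right].
\]
Choose $k^2=(1\mp\delta/2)\pi^2/L^2$ and $\Gamma=(1\mp\delta)D\pi^2/L^2$. For small $\eta$ and large $R$, and wherever $f>0$, the upper signs give an outer barrier and the lower signs an inner one. Note that $2\tau\Gamma=(1\mp\delta)/N_L$.

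For the lower bound, use the arch $|x|\le\pi/2k$ with $A=\eta R$ and $y_0=-b-2\Delta$. For small $\eta$ it starts inside the disk and never meets a defect. Its ends lie in the region protected by Result~\ref{r2}(a), so no contact occurs there.

For the upper bound, let $X$ be midway between $L/2$ and $\pi/2k$. Start at cycle $N_0$ with the arch $|x|\le X$, $A=2\eta R/\cos kX$ and $y_0=a+\Delta$. For small $\eta$, the domain lies below $y=0$ near and beyond $|x|=X$, because the polygon turns at both ends of the edge. The arch passes above all defects centered in $y\le0$, and the other defects are out of reach of the domain. No contact occurs, and Result~\ref{r3} follows.

\subsection{Critical radius in a random film}

Now let the defect centers form a Poisson process of density $\rho$, and define
\begin{equation}\label{Rstar}
R_*=(\rho\theta^3)^{-1/2}\propto\rho^{-1/2}\epsilon^{-3n/2}.
\end{equation}

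\begin{result}\label{r4}
(a) At fixed $R/R_*$, let $\rho\to0$ and then $\epsilon\to0$. If $R\le1.18R_*$, the collapse probability tends to one. If $R\ge2.31R_*$, the fraction of the initial disk that stays in the domain forever tends to one in probability.

(b) For any fixed $\rho>0$ and any fixed small $\epsilon$, there is a constant $c'>0$ such that the collapse probability is at most $e^{-c'R^2}$ for all large $R$.
\end{result}

\textit{Proof of (a).} At fixed $\epsilon$ and $R/R_*$, the law of the rescaled set $\mathcal S$ does not depend on $\rho$, and $R\to\infty$ as $\rho\to0$. Result~\ref{r2} therefore applies with probability tending to one. It remains to study $\alpha$-polygons for $\alpha=\theta_\pm\to0$. We choose the unit of length so that the density is $\alpha^{-3}$. Since $\theta_\pm/\theta\to1$, the radius $r$ of the disk tends to $R/R_*$.

\textit{Small bubbles.} We bound the expected number of $\alpha$-polygons by integrating over the positions of their vertices~\cite{LP}. The first two vertices give a factor of at most $(\pi r^2\alpha^{-3})^2$. Each further vertex is specified by an edge length $L_i$ and a left turn $\varphi_i\in[0,\alpha]$, with measure $\alpha^{-3}L_i\,dL_i\,d\varphi_i$.

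A convex polygon in the disk satisfies $\sum L_i\le2\pi r$ and $\sum\varphi_i\ge2\pi-2\alpha$. For $u>0$, the indicator of these constraints is at most
\[
\exp\left[\frac u\alpha\Bigl(2\pi r-\sum L_i\Bigr)+\frac3\alpha\Bigl(\sum\varphi_i-2\pi+2\alpha\Bigr)\right].
\]
The integrals now factorize, each further vertex contributing
\begin{equation}
\alpha^{-3}\int_0^\infty\! Le^{-uL/\alpha}dL\int_0^\alpha\! e^{3\varphi/\alpha}d\varphi=\frac{e^3-1}{3u^2}.
\end{equation}
For $u=2.53$ this is less than one, so the sum over the number of vertices converges. The probability that an $\alpha$-polygon exists is then $O(\alpha^{-6}e^{-2\pi(3-ur)/\alpha})$. It tends to zero for $r\le1.185$, and Result~\ref{r2}(b) gives collapse.

\textit{Large bubbles.} We construct a chain of defects. Given the current point and direction, step to the nearest defect in the sector of left turns $[(1-\omega)\alpha,\alpha]$, where $0<\omega\le2/3$.

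Suppose first that every step uses an independent copy of the Poisson process. The turn is then uniform, with mean $\alpha(1-\omega/2)$. The step length exceeds $L$ with probability $\exp(-\omega L^2/2\alpha^2)$, so its mean is $\alpha\sqrt{\pi/(2\omega)}$. Both variances are $O(\alpha^2)$. By Kolmogorov's inequality, over $O(1/\alpha)$ steps the position and direction converge uniformly, in probability, to those of a circular arc of radius
\begin{equation}
r(\omega)=\frac{\sqrt{\pi/(2\omega)}}{1-\omega/2}.
\end{equation}
This takes every value from $r(2/3)=\sqrt{27\pi/16}<2.303$ upward.

Choose $r(2/3)<r_2<r_1<r$ and a small angle $\phi$. From the circle of radius $r_1$ remove the polar angles in $(-\phi,\phi)$. Prolong both ends tangentially by arcs of radius $r_2$ that curl inward. These arcs reach their largest abscissa at the distinct heights $\pm(r_1-r_2)\sin\phi$. Stop them slightly past those points, before they meet. The resulting C-shaped curve is simple, and both its endpoints lie in the interior of its convex hull. By running three stages with the appropriate values of $\omega$, we make the chain converge to this curve.

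With probability tending to one, the searched sectors do not overlap. For steps far apart along the curve, this holds because the curve is simple and the longest step tends to zero. For nearby steps, all directions differ by less than $\pi/2$. The line perpendicular to the earlier step through its endpoint then separates the two sectors. A Poisson process is independent on disjoint regions, so the chain in a single realization can be coupled to the idealized chain until the first overlap. It therefore has the same limit.

Finally, take the convex hull of the visited defects. The ends of the chain are interior to it. Each vertex thus has two neighbors on the chain, both in the hull, so its exterior angle is at most the turn of the chain there. The hull is an $\alpha$-polygon. Its area is arbitrarily close to $\pi r^2$ for $r_1$ near $r$ and small $\phi$. Result~\ref{r2}(a) completes the argument.

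\textit{Proof of (b).} Put defects at the vertices of a large regular polygon with exterior angles below $\theta_-$, and construct its cage. The barrier inequality is strict on a compact set, so it survives small displacements of the defects. Take a disk that contains the cage with a margin larger than $a$. With some probability $p_0>0$, this disk has one defect close enough to each vertex and no others.

The initial bubble contains a number $M\propto R^2$ of disjoint disks of this size, and they are independent. A single cage prevents collapse. The collapse probability is therefore at most $(1-p_0)^M$, as claimed.

\section{Discussion and Conclusions}\label{sec:disc}

In the homogeneous theory~\cite{D2021,D2025}, a large bubble loses an area $4\pi\ell\Delta$ per cycle and disappears after about $R^2/(4\ell\Delta)$ cycles. Result~\ref{r4} shows that this conclusion fails for large bubbles in the presence of arbitrarily weak and sparse defects. The same drive that assists the collapse of small bubbles prevents the collapse of large ones.

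This gives a precise form to the enhancement of pinning conjectured in Ref.~\cite{D2019}. It requires no dipolar interaction, Dzyaloshinskii--Moriya interaction or finite switching time. One equation yields area loss, a distortion on the scale of the distance between active defects, an exponential transient, and both collapse and survival. Since $R_*$ depends strongly on the defect strength, two films with the same DC exponents can fall on opposite sides of the threshold.

Three predictions can be tested by Kerr imaging. First, repeated runs from the same initial disk should develop corners at the same sites. Second, the relaxation time of a side should grow as $L^2$, with the coefficient in Eq.~\eqref{NL} fixed by $C$, $\tau$ and the DC velocity curve. Third, a caged domain should persist over a whole interval of pulse asymmetries, including some that favor shrinking. This follows because the cage and the enclosing circle are strict barriers. The homogeneous theory balances a given bubble at only one asymmetry, $2C/R$~\cite{D2021}.

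For orientation, $C\approx10^{-3}$~Oe\,cm~\cite{D2021} and the velocities quoted in Ref.~\cite{D2025} give $\ell\approx0.6~\mu$m. With $\Delta=6~\mu$m and $R\approx39~\mu$m~\cite{D2019}, the homogeneous lifetime is about 100 cycles, much shorter than observed. Identifying $L$ with the deformation period of about $30~\mu$m reported in Ref.~\cite{D2024} gives $N_L\approx13$, against a measured transient of 30--40 cycles. This is only an order-of-magnitude comparison, since such a period implies corner angles beyond the range of our expansion.

The results have definite limits. They concern a deterministic, local equation of motion and weak, isotropic defects. The final shape and the critical radius also require dilute defects, and the threshold is located only within a factor of two. We have not derived the slow linear area loss or the fragmentation seen in Ref.~\cite{D2019}. Fluctuations of the creep motion, which Eq.~\eqref{law} averages out, could release the corners one at a time and would make the cages long-lived rather than permanent.

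In conclusion, a zero-mean field converts local variations of the creep velocity into pinning centers, with the strengths given by Eqs.~\eqref{th1} and~\eqref{th2}. In the weak and dilute regime, the resulting holding angle and the defect density determine whether a bubble survives, and the positions of the defects determine its final shape.

\end{document}
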